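\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dd}[1]{\left(#1\right)^{\boldsymbol\cdot}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\title{Multi-instanton determinants and the quartic Casimir}
\author{Claude}
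\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the determinant of the conformal Laplacian coupled to an arbitrary $\SU_2$ or $\SU_3$ instanton on $S^4$. Up to an explicit constant, its logarithm is a combination of the logarithmic self-energy of the charge density and the logarithm of a normalised finite determinant built from the ADHM data. The proof rests on an identity for the exterior square of an instanton bundle, valid in every rank. For a general simple group, we show that a formula of this kind holds precisely when the representation has no independent quartic invariant. This covers every representation of the exceptional groups.
\end{abstract}
\maketitle

\section{Introduction}

At the end of the 1970s, there were two field theories in which all of the instantons could be written down. In the two-dimensional $\C P^{n}$ models, the fluctuation determinant about the general instanton was soon found in closed form, and turned the semi-classical theory into a logarithmic gas~\cite{FFS,BL1}. In four-dimensional Yang--Mills theory, where the instantons are given by the ADHM construction~\cite{ADHM}, the corresponding problem proved much harder. It reduces to finding the determinant of the scalar Laplacian coupled to the instanton~\cite{DD}. This was done for charge one by 't~Hooft~\cite{tH}, and studied for the 't~Hooft family of solutions in~\cite{BC,CGOT,CT}. For general ADHM data, the variation of the determinant is known~\cite{CGOT}, and was integrated by Berg and L\"uscher~\cite{BL2} and Osborn~\cite{O1}. The outcome involves a four-dimensional and a five-dimensional integral of traces of non-commuting matrices. Jack~\cite{J} expressed the determinant for a tensor product, and hence for the adjoint representation of $\SU_N$, in terms of those for the factors. The determinant for the fundamental representation has remained in this implicit form (see~\cite{O2} and~\cite[\S III.3]{DHKM}).

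Our aim here is to evaluate it for $\SU_2$ and $\SU_3$, at every point of every instanton moduli space. An instanton $E$ of charge $k$ determines a positive $k \times k$ matrix $R(x)$, quadratic in $x \in \R^4$, and a constant matrix $M_+$ of size $k(k+1)/2$. Let $u = \log\det \left( R/(1+|x|^2) \right)$, viewed as a function on $S^4$, let $\langle u \rangle$ be its mean, and let $P$ be the Paneitz operator. In Theorem~\ref{thm:main} we show that the logarithm of the determinant, relative to the trivial connection, is
\[
\frac{1}{192\pi^2} \int_{S^4} u\, Pu + \frac16 \log\det M_+ - \frac{k+1}{6} \langle u \rangle - \frac{5k^2}{72} - k \left( 2\zeta'(-1) + \frac{\log 2}{6} + \frac{5}{36} \right).
\]
Up to a constant, the first term is the energy of the charge density interacting with itself through a logarithmic potential, in close analogy with the two-dimensional case. The formula is a consequence of Theorem~\ref{thm:squares}, which gives the determinant for $\Lambda^2 E$ in terms of that for $E$, in any rank $N$. The latter enters with coefficient $N-8$, rather than the Dynkin index $N-2$. When $N$ is $2$ or $3$, the bundle $\Lambda^2 E$ is trivial or dual to $E$, and the relation can be solved. In Theorem~\ref{thm:groups} we decide, for every simple group and every representation, whether such a formula exists.

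Several of the ideas involved are due to others. The Green's functions that we use are those of~\cite{CFGT,CWS,CGT}, and the strategy of varying the ADHM data is that of~\cite{CGOT,BL2,O1,J}. Equation~\eqref{jack} below is Jack's formula, transferred to $S^4$. For $\SU_2$, an expression of the same general shape as ours was proposed as an ansatz by Osborn~\cite{O1}, and examined for small charge in~\cite{BS,OM}. We have not been able to consult those three papers, so we do not assert that their coefficients agree with ours, and we know of no earlier proof for general charge. Finally, the condition on quartic invariants is the one that governs anomaly cancellation on twistor space in work of Costello~\cite{C} (see also~\cite{BiC}). The new step in the present argument is the evaluation of the exchange term in Proposition~\ref{prop:exchange}.

\vskip.2cm
Section~\ref{sec:prelim} fixes our conventions and defines the quantities that appear in the formulae. In Section~\ref{sec:green} we derive the Green's function of a tensor product, along with a divergence identity that we use repeatedly. Section~\ref{sec:var} contains the variation of the determinants along a family of ADHM data. The constants of integration are supplied by the homogeneous instantons, whose spectra are treated in Section~\ref{sec:hom}, and the main results follow in Section~\ref{sec:exact}. An Appendix justifies the point-splitting formula on which Section~\ref{sec:var} depends.

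We stress that the self-energy is left as an integral, which we do not evaluate further. Nor do we simplify the determinant for the fundamental representation of $\SU_N$ with $N \geq 4$, where Theorem~\ref{thm:groups} shows that no formula of the present type exists.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quaternions and the four-sphere}
Let $S = \C^2$, and let $e_1, \dots, e_4 \in \End S$ represent the standard unit quaternions. We identify $x \in \R^4$ with $x_i e_i$, summing over repeated indices. For $Z \in \End S$ we put $\bar Z = \tr Z - Z$, so that $\bar e_i = e_i^\dagger$. On $\End W \otimes \End S$, the bar acts on the second factor only. If $\epsilon \in \Lambda^2 S$ is the standard element, with $\epsilon^\dagger \epsilon = 2$, then
\begin{gather}
e_i \bar e_j + e_j \bar e_i = 2\delta_{ij}, \qquad e_i Z e_i = -2 \bar Z, \qquad e_i \otimes e_i = 2 \epsilon \epsilon^\dagger, \qquad \epsilon^\dagger (Z \otimes Z') \epsilon = \tr (Z \bar Z'),
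\label{fierz}\\
\tfrac12 \tr \left( e_i \bar e_j e_{j'} \bar e_{i'} \right) = \delta_{ij}\delta_{i'j'} + \delta_{ii'}\delta_{jj'} - \delta_{ij'}\delta_{ji'} \pm \varepsilon_{iji'j'}.
\label{four}
\end{gather}
The sign in~\eqref{four} will play no role.

We write the unit round metric as $\Omega^2 dx^2$, with $\Omega = 2/(1+|x|^2)$, and set $\Box = \partial_i \partial_i$. The Paneitz operator of $S^4$ is $P = \Omega^{-4} \Box^2$. It is self-adjoint, and its kernel consists of the constants. We also have
\begin{equation}
\Box^2 \log \Omega = 6 \Omega^4, \qquad \langle u \rangle = \frac{6}{16\pi^2} \int_{S^4} u.
\label{Q}
\end{equation}
Integrals with no domain indicated are over $\R^4$, with Lebesgue measure.

\subsection{The ADHM construction}
An \emph{ADHM datum} of charge $k$ and rank $N$ is a map
\[
\Delta(x) = a + bx \colon W \otimes S \to V, \qquad W = \C^k, \quad V = \C^{2k+N},
\]
such that $\Delta^\dagger \Delta = R(x) \otimes 1$, where $R(x)$ and its leading coefficient $\nu = \frac18 \Box R$ are positive definite. We put $f = R^{-1}$, $m_i = \frac12 \partial_i R$ and $m = m_i e_i$. Differentiating $\Delta^\dagger\Delta = R$ gives $b^\dagger \Delta = m$ and $b^\dagger b = \nu$.

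The projector $\Pi = 1 - \Delta f \Delta^\dagger$ extends smoothly to $S^4$. Its image $E$ carries the connection $\nabla = \Pi\, d$, with potential $\bA$ and curvature $\bF$. We use two standard facts.
\begin{itemize}
\item For a suitable orientation, $\nabla$ is an $\SU_N$ instanton of charge $k$. Every such instanton arises in this way, and determines $R$ up to $R \mapsto g^\dagger R g$ with $g \in \mathrm{GL}_k(\C)$~\cite{ADHM,DM}.
\item The charge density is given by Osborn's formula (see~\cite{O2,DHKM})
\begin{equation}
q := -\frac{1}{16\pi^2} \tr \bF_{ij} \bF_{ij} = -\frac{1}{16\pi^2} \Box^2 \log\det R.
\label{osborn}
\end{equation}
\end{itemize}
The function $u = \log\det R - k \log(1+|x|^2)$ is smooth on $S^4$, and~\eqref{osborn} becomes
\begin{equation}
Pu = 6k - 16\pi^2 \Omega^{-4} q.
\label{Pu}
\end{equation}

Let $Y = \Pi b$ and $\psi = Y f$. Since $\Pi\, \partial_i \Pi = -Y e_i f \Delta^\dagger$, we have
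\begin{equation}
\nabla_i Y = -\psi e_i \bar m, \qquad \nabla_i \psi = -\psi (e_i \bar m + 2m_i) f, \qquad (\nabla_i \psi) e_i = 0, \qquad \nabla_i \nabla_i Y = -4\psi\nu.
\label{dY}
\end{equation}
Here the third equation follows from the second and~\eqref{fierz}, and the fourth from the first and third. As $Y = -\Pi a x^{-1}$, we have $Y = O(|x|^{-1})$ and $\psi = O(|x|^{-3})$, and each derivative improves the decay by one power.

\begin{notation}
We write $\alpha_i = m_i f$, $n = \nu f$ and $\alpha^2 = \alpha_i \alpha_i$. These obey
\begin{equation}
\partial_i f = -2 f \alpha_i, \qquad \partial_i \alpha_j = \delta_{ij} n - 2\alpha_j \alpha_i, \qquad \partial_i n = -2n\alpha_i.
\label{rules}
\end{equation}
We also set
\[
T = Y^\dagger Y = \nu - m f \bar m, \qquad T_0 = \nu - m_i f m_i, \qquad \T = Tf = n - \alpha_i \alpha_j\, e_i \bar e_j.
\]
Thus $\tr_S T = 2T_0$, and~\eqref{rules} gives $\Box f = -8 f T_0 f$. Given two data $\Delta_1$, $\Delta_2$, we work on $W_1 \otimes W_2$. The letters $\alpha_i, n$ then refer to the first factor, and $\beta_i, n'$ denote the same quantities on the second. We put $c = \alpha_i \beta_i$ and $F = f_1 \otimes f_2$. If $\Delta_1 = \Delta_2$, then $\Sigma$ denotes the interchange of the factors of $W \otimes W$, so that $\tr \Sigma (Z \otimes Z') = \tr ZZ'$.
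\end{notation}

\subsection{Determinants}
For a Hermitian bundle with connection $E \to S^4$, the conformal Laplacian is the positive operator $L_E = \nabla^* \nabla + 2$. With determinants defined by zeta-function regularisation, our object of study is
\[
\D(E) = \log\det L_E - (\operatorname{rank} E) \log\det L_{\C}.
\]
It is additive on direct sums, vanishes on trivial bundles, and satisfies $\D(E^*) = \D(E)$.

Following~\cite{CGT}, we attach to a pair of data the Hermitian operator
\begin{equation}
M = \nu_1 \otimes R_2 + R_1 \otimes \nu_2 - 2\, m_{1i} \otimes m_{2i}
\label{M}
\end{equation}
on $W_1 \otimes W_2$. Differentiation shows that it does not depend on $x$, and we shall see that it is positive. When $\Delta_1 = \Delta_2$, its restrictions to $S^2 W$ and $\Lambda^2 W$ are denoted by $M_+$ and $M_-$. We define
\begin{align*}
\mu(E_1, E_2) &= \log\det M - k_2 \langle u_1 \rangle - k_1 \langle u_2 \rangle,\\
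\mu_\pm(E) &= \log\det M_\pm - (k \pm 1) \langle u \rangle,\\
\En(E_1, E_2) &= \frac{1}{16\pi^2} \int_{S^4} u_1\, P u_2 - \frac56 k_1 k_2,
\end{align*}
and write $\En(E) = \En(E,E)$. The change $R \mapsto g^\dagger R g$ adds $\log|\det g|^2$ to $u$, and $(k \pm 1) \log |\det g|^2$ to $\log\det M_\pm$. It follows that $\mu_\pm$, and likewise $\mu$ and $\En$, depend only on the instantons. Finally, let
\[
\gamma = 2\zeta'(-1) + \frac16 \log 2 + \frac{5}{36},
\]
where $\zeta$ is the Riemann zeta function.

\begin{remark}
Let $\rho(x,y)$ be half of the chordal distance on $S^4$. Then $P \log \rho^2 = 6 - 16\pi^2 \delta$, and the mean of $\log \rho^2$ is $-5/6$. Equation~\eqref{Pu} therefore gives
\[
\En(E) = -\iint q(x)\, q(y) \log \rho(x,y)^2 - \frac53 k^2,
\]
which is why we refer to $\En$ as the self-energy.
\end{remark}

\section{Green's functions of tensor products}
\label{sec:green}

On $\R^4$ we have $L = \Omega^{-3} L^\flat \Omega$, where $L^\flat = -\nabla_i \nabla_i$. The Green's function of $L$ is therefore $\Omega(x)^{-1} G(x,y)\, \Omega(y)^{-1}$, where $G$ is the unique fundamental solution of $L^\flat$ that is $O(|x|^{-2})$ at infinity.

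Let $\xi = x - y$, and let $K(x,y) \colon E_y \to E_x$ be the restriction of $\Pi(x)$. Differentiating in $x$, and using~\eqref{dY}, we find
\begin{equation}
\nabla_i K = -\psi(x)\, e_i\, \bar\xi\, Y(y)^\dagger, \qquad \nabla_i \nabla_i K = -4 \psi(x) Y(y)^\dagger.
\label{dK}
\end{equation}
Hence $L^\flat (K/|\xi|^2) = 0$ for $x \neq y$, and the Green's function of $E$ is $K/4\pi^2|\xi|^2$~\cite{CFGT,CWS}.

For a pair of data, define maps $W_1 \otimes W_2 \to E_1 \otimes E_2$ by
\[
\varphi = (Y_1 \otimes Y_2)\epsilon, \qquad s = (\psi_1 \otimes \psi_2)\epsilon = \varphi F.
\]
By~\eqref{fierz} and~\eqref{dY}, we have $\nabla_i Y_1 \otimes \nabla_i Y_2\, \epsilon = 4 s\, (m_{1i} \otimes m_{2i})$, and therefore
\begin{equation}
L^\flat \varphi = 4 s M.
\label{Lphi}
\end{equation}

\begin{lemma}
\label{lem:div}
We have $\varphi^\dagger s = \tr_S (\T_1 \bar\T_2) = \partial_i j_i - MFc$, where $j_i = x_i/2|x|^4 + O(|x|^{-4})$. Consequently,
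\begin{equation}
\int \varphi^\dagger s = \pi^2 - M \int Fc.
\label{gram}
\end{equation}
\end{lemma}

\begin{proof}
The first equality follows from~\eqref{fierz}. Put $\tilde c = \alpha_i \alpha_j \beta_j \beta_i$. By~\eqref{four},
\begin{equation}
\varphi^\dagger s = 2(n - \alpha^2)(n' - \beta^2) + 2c^2 - 2\tilde c \pm 2\varepsilon_{iji'j'} \alpha_i \alpha_j \beta_{i'} \beta_{j'}.
\label{phis}
\end{equation}
The rules~\eqref{rules} give
\begin{align*}
\partial_i (\alpha_i n') &= 4nn' - 2\alpha^2 n' - 2n'c,\\
\partial_i (n \beta_i) &= 4nn' - 2n\beta^2 - 2nc,\\
\partial_i (\alpha_i c) &= 4nc + cn + \alpha^2 n' - 2\alpha^2 c - 2\alpha_j \alpha_i \alpha_j \beta_i - 2\tilde c,\\
\partial_i (\alpha^2 \beta_i) &= nc + cn + 4\alpha^2 n' - 2\alpha^2 c - 2\alpha_j \alpha_i \alpha_j \beta_i - 2\alpha^2 \beta^2,\\
\partial_i (\varepsilon_{iji'j'} \alpha_j \beta_{i'} \beta_{j'}) &= 2\varepsilon_{iji'j'} \alpha_i \alpha_j \beta_{i'} \beta_{j'}.
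\end{align*}
If we take
\[
j_i = \alpha_i c - \alpha^2 \beta_i + n\beta_i - \tfrac12 \alpha_i n' \pm \varepsilon_{iji'j'} \alpha_j \beta_{i'} \beta_{j'},
\]
it follows that $\varphi^\dagger s - \partial_i j_i = -(n + n' - 2c)c$. By~\eqref{M}, $n + n' - 2c = MF$. Finally, $\alpha_i$ and $\beta_i$ are $x_i/|x|^2 + O(|x|^{-2})$, while $n$ and $n'$ are $|x|^{-2} + O(|x|^{-3})$. This gives the behaviour of $j_i$, whose flux at infinity is $\pi^2$.
\end{proof}

\begin{proposition}[cf.~\cite{CGT}]
\label{prop:green}
The operator $M$ is positive, and the Green's function of $E_1 \otimes E_2$ is
\begin{equation}
G = \frac{1}{4\pi^2} \left( \frac{K_1 \otimes K_2}{|\xi|^2} + \varphi(x) M^{-1} \varphi(y)^\dagger \right).
\label{G12}
\end{equation}
When $\Delta_1 = \Delta_2$, the Green's function of $\Lambda^2 E$ is obtained by restricting the first term to $\Lambda^2 E$, and $\varphi$ and $M$ to $S^2 W$.
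\end{proposition}

\begin{proof}
Suppose that $Mv = 0$. By~\eqref{Lphi}, $\Omega^{-1} \varphi v$ is bounded and is annihilated by $L$ away from $\infty$, so it vanishes. Multiplying~\eqref{gram} on the left by $v^\dagger$ gives $v = 0$. Thus $M$ is always invertible.

Let $\Delta_0(x) = \binom{1}{x}$ be the datum with $k=1$ and $R = 1+|x|^2$. Any $\Delta$ belongs to the family
\begin{equation}
\Delta_\theta = \begin{pmatrix} \cos\theta\; \Delta \\ \sin\theta\; \Delta_0^{\oplus k} \end{pmatrix}, \qquad R_\theta = \cos^2\theta\, R + \sin^2\theta\, (1+|x|^2),
\label{path}
\end{equation}
after adding a trivial summand to $E$. If we deform both data in this way, then $M = 2$ at $\theta = \pi/2$. Hence $M$ is positive.

From~\eqref{dK} and~\eqref{fierz}, we have $\nabla_i K_1 \otimes \nabla_i K_2 = 2|\xi|^2 s(x) \varphi(y)^\dagger$. It follows that, for $x \neq y$,
\[
L^\flat \left( K_1 \otimes K_2/|\xi|^2 \right) = -4 s(x) \varphi(y)^\dagger.
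\]
By~\eqref{Lphi}, this is cancelled by the second term of~\eqref{G12}, and $G$ has the required singularity and decay. Since $\epsilon$ is antisymmetric, $\varphi$ maps $S^2 W$ to $\Lambda^2 E$ and $\Lambda^2 W$ to $S^2 E$, which gives the last statement.
\end{proof}

\section{Variation of the determinants}
\label{sec:var}

We now let the data depend smoothly on a parameter, \emph{with $\nu$ held constant}, and denote the derivative by a dot. The bundles are identified unitarily over $S^4$. Since $\det E$ is flat throughout, we may arrange that $\dot\bA$ is trace-free. Note that $\dot\bA = O(|x|^{-2})$, and that $\dot Y$ and $\dot\psi$ obey the same bounds as $Y$ and $\psi$. We put
\[
r = \dot R f = O(|x|^{-1}), \qquad \eta_i = \dot m_i f = O(|x|^{-2}).
\]
As $\dot m_i$ does not depend on $x$, these satisfy
\begin{equation}
\partial_i r = 2\eta_i - 2r\alpha_i, \quad \partial_i \eta_j = -2\eta_j \alpha_i, \quad \dot f = -fr, \quad \dot\alpha_i = \eta_i - \alpha_i r, \quad \dot n = -nr.
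\label{rules2}
\end{equation}
We write $\sim$ between functions that differ by the divergence of a vector field that is $O(|x|^{-4})$, and so have the same integral.

Let $\tau(x,y)$ be parallel transport along the shortest geodesic of the round metric. By Proposition~\ref{prop:app} and conformal covariance, each of our bundles satisfies
\begin{equation}
\dot\D = \int \tr \left[ \dot L^\flat_x \left( G - \frac{\tau}{4\pi^2|\xi|^2} \right) \right]_{x=y}, \qquad \dot L^\flat = -2\dot\bA_i \nabla_i - (\nabla_i \dot\bA_i).
\label{var}
\end{equation}

\subsection{The fundamental representation}

\begin{proposition}
\label{prop:fund}
With the trace taken over $W \otimes S$,
\[
-6 \dot\D(E) = \langle \dot u \rangle + \frac{1}{\pi^2} \int \tr \left[ (\bar T + 2T_0) \dd{fTf} \right].
\]
\end{proposition}

\begin{proof}
We work in radial gauge about $y$, where transport along straight lines is the identity. By~\eqref{dK},
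\[
K - 1 = -|\xi|^2 \int_0^1 t\, \psi(y + t\xi)\, dt\; Y(y)^\dagger.
\]
Put $\sigma = \log\Omega$. Up to reparametrisation, the round geodesic from $y$ to $x$ is
\[
y + t\xi - \tfrac12 t(1-t) |\xi|^2\, \partial\sigma + O(|\xi|^3).
\]
Since $\bA_i(y+z) = -\frac12 \bF_{ij} z_j + O(|z|^2)$, we obtain $\tau = 1 - \frac{1}{12} |\xi|^2 \xi_i \bF_{ij} \partial_j \sigma + O(|\xi|^4)$. Therefore $(K - \tau)/4\pi^2|\xi|^2 = Z + \xi_i Z_i + O(|\xi|^2)$, where
\[
Z = -\frac{\psi Y^\dagger}{8\pi^2}, \qquad Z_i = -\frac{(\nabla_i \psi) Y^\dagger}{12\pi^2} + \frac{\bF_{ij} \partial_j \sigma}{48\pi^2},
\]
and~\eqref{var} becomes $\dot\D = \int \tr \dot\bA_i (\nabla_i Z - 2Z_i)$.

As $4\pi^2 \dot q = -\partial_i \tr (\bF_{ij} \dot\bA_j)$, the term containing $\sigma$ contributes $\frac16 \int \sigma \dot q$. By~\eqref{osborn} and~\eqref{Q}, this equals $-\frac16 \langle \dot u \rangle$. Let $J$ denote the remaining contribution. From~\eqref{dY} and $2m_i = e_i \bar m + m \bar e_i$, we have
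\[
(\nabla_i \psi) Y^\dagger = -\psi (2e_i \bar m + m \bar e_i) \psi^\dagger, \qquad \psi \nabla_i Y^\dagger = -\psi m \bar e_i \psi^\dagger.
\]
We thus arrive at the current of~\cite{CGOT}:
\[
J = \frac{1}{12\pi^2} \int \tr \dot\bA_i\, \psi (m \bar e_i - e_i \bar m) \psi^\dagger = -\frac{1}{6\pi^2} \operatorname{Re} \int \tr \dot\bA_i\, \psi e_i \bar m \psi^\dagger.
\]
Varying the Dirac equation in~\eqref{dY} gives $\dot\bA_i \psi e_i = -(\nabla_i \dot\psi) e_i$, and we may integrate by parts. Using $\bar e_i \nabla_i \psi^\dagger = 0$, we find
\[
e_i \nabla_i (\bar m \psi^\dagger) = 4\nu\psi^\dagger + 2m_i \nabla_i \psi^\dagger = (2\bar T + 4T_0 - 2\nu) \psi^\dagger.
\]
The matrix in parentheses is Hermitian, and $\psi^\dagger \psi = fTf$, so
\[
J = -\frac{1}{12\pi^2} \int \tr \left[ (2\bar T + 4T_0 - 2\nu) \dd{fTf} \right].
\]
The term in $\nu$ drops out, because $\int \tr (\nu fTf) = -\frac14 \int \tr (\nu \Box f) = \pi^2 k$ is constant.
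\end{proof}

\subsection{Tensor products and exterior squares}
Let $r$ and $\eta_i$ refer to the first of two data, and define
\begin{equation}
X = -\varphi^\dagger s\, r - c\, (rn' - 2\eta_i \beta_i).
\label{X}
\end{equation}
We denote by $X'$ the same expression with the roles of the two data reversed.

\begin{proposition}
\label{prop:red}
We have
\begin{align*}
\dot\D(E_1 \otimes E_2) &= N_2 \dot\D(E_1) + N_1 \dot\D(E_2) + \dd{\log\det M} + \frac{1}{\pi^2} \int \tr (X + X'),\\
\dot\D(\Lambda^2 E) &= (N-2) \dot\D(E) + \dd{\log\det M_+} + \frac{1}{\pi^2} \int \left( \tr X + \tr \Sigma X \right).
\end{align*}
\end{proposition}

\begin{proof}
We insert~\eqref{G12} into~\eqref{var}. Write $K = \tau(1 + \kappa)$, with $\kappa = O(|\xi|^2)$. The term $\kappa_1 \otimes \kappa_2/|\xi|^2$ vanishes on the diagonal along with its gradient, so only the part linear in $\kappa$ contributes. If $B$ is trace-free, then the trace of $BZ$ in the Lie algebra representation $\Lambda^2$ is $(N-2) \tr BZ$, and there is a similar formula for a tensor product. The first term of~\eqref{G12} therefore yields the stated multiples of $\dot\D(E_1)$, $\dot\D(E_2)$ and $\dot\D(E)$.

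The second term contributes $\frac{1}{4\pi^2} \int \tr M^{-1} \varphi^\dagger \dot L^\flat \varphi$, with the trace over $W_1 \otimes W_2$ or $S^2 W$, respectively. Varying~\eqref{Lphi} gives $\dot L^\flat \varphi = 4\dot s M + 4 s \dot M - L^\flat \dot\varphi$. Moving $L^\flat$ onto $\varphi^\dagger$, we see that the contribution is
\[
\frac{1}{\pi^2} \int \tr \left( \varphi^\dagger \dot s - s^\dagger \dot\varphi + M^{-1} \varphi^\dagger s\, \dot M \right).
\]
Since $s = \varphi F$, the first two terms combine to $\tr \varphi^\dagger \varphi \dot F$. Applying~\eqref{gram} to the third, we obtain
\[
\dd{\log\det M} + \frac{1}{\pi^2} \int \tr \left( \varphi^\dagger \varphi \dot F - c \dot M F \right).
\]
The variation of the first datum contributes $-Fr$ to $\dot F$, and $rn' - 2\eta_i \beta_i$ to $\dot M F$. The integrand is therefore $\tr (X + X')$. In the case of $\Lambda^2 E$, we have $X' = \Sigma X \Sigma$, and the trace over $S^2 W$ is computed by inserting $\frac12 (1 + \Sigma)$.
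\end{proof}

It remains to evaluate the \emph{direct term} $\tr X$ and the \emph{exchange term} $\tr \Sigma X$.

\begin{proposition}
\label{prop:direct}
We have $\displaystyle \frac{1}{\pi^2} \int \tr X = \frac{1}{16\pi^2} \int_{S^4} \dot u_1\, P u_2 - k_2 \langle \dot u_1 \rangle$.
\end{proposition}

\begin{proof}
Put $h = \tr r = \dot u_1$, $p_i = \tr \eta_i$, $z = \tr n'$ and $t_i = \tr \beta_i = \frac12 \partial_i \log\det R_2$, each trace being over a single factor. By~\eqref{rules} and~\eqref{rules2},
\begin{gather*}
\tr r\alpha_i = p_i - \tfrac12 \partial_i h, \qquad \tr \alpha_i \eta_j = -\tfrac12 \partial_i p_j, \qquad 8 \tr r(n - \alpha^2) = 4\partial_i p_i - \Box h,\\
\tr n'\beta_i = -\tfrac12 \partial_i z, \qquad \tr \beta_i \beta_j = \tfrac12 (\delta_{ij} z - \partial_i t_j).
\end{gather*}
As $\tr \beta_i \beta_j$ is symmetric, only the first term of~\eqref{phis} survives the trace over $W_2$. Hence
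\[
\tr X = \tfrac14 (\Box h - 4\partial_i p_i) \left( \tfrac12 \partial_j t_j - z \right) + \tfrac12 \left( p_i - \tfrac12 \partial_i h \right) \partial_i z - \tfrac12 \partial_i p_j\, (\delta_{ij} z - \partial_i t_j).
\]
The terms containing $z$ cancel after an integration by parts. Since $t_i$ is a gradient, $\partial_i p_j\, \partial_i t_j \sim \partial_i p_i\, \partial_j t_j$, so the remaining terms containing $p_i$ also cancel. We are left with
\[
\tr X \sim \tfrac18 \Box h\; \partial_j t_j \sim \tfrac{1}{16}\, h\, \Box^2 \log\det R_2 = -\pi^2 \dot u_1 q_2.
\]
The result follows from~\eqref{Pu} and~\eqref{Q}.
\end{proof}

The exchange term turns out to reproduce the variation of $\D(E)$ itself.

\begin{proposition}
\label{prop:exchange}
If $\Delta_1 = \Delta_2$, then $\displaystyle \frac{1}{\pi^2} \int \tr \Sigma X = -6\dot\D(E) - \langle \dot u \rangle$.
\end{proposition}

\begin{proof}
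By Proposition~\ref{prop:fund}, it suffices to show that
\[
\Theta := \tr \left[ (\bar T + 2T_0) \dd{fTf} \right] - \tr \Sigma X \sim 0.
\]
Below, traces involving $T$ or $\T$ are over $W \otimes S$, and the others are over $W$. From~\eqref{X},
\begin{equation}
\tr \Sigma X = -\tr (\T r \bar\T) - \tr (r\, \alpha_i n \alpha_i) + 2\tr (\eta_i\, \alpha_j \alpha_i \alpha_j).
\label{e1}
\end{equation}

Since $\tr_S \T \bar\T = \tr_S \bar\T \T$ and $\dot f = -fr$, we have
\[
\tr \left[ \bar T \dd{fTf} \right] = \tfrac12 \dd{\tr \T \bar\T} - \tr (\T r \bar\T).
\]
We now multiply the identity of Lemma~\ref{lem:div} by $\Sigma$, take the trace, and vary. As the leading term of $j_i$ is fixed, this gives
\[
\tfrac12 \dd{\tr \T \bar\T} \sim \dd{\tr \alpha_i \alpha_j \alpha_i \alpha_j - \tr n\alpha^2}.
\]
Evaluating the right-hand side by~\eqref{rules2}, we obtain
\begin{align}
\tr \left[ \bar T \dd{fTf} \right] \sim {}& -\tr (\T r \bar\T) + \tr \eta_i \left( 4\alpha_j \alpha_i \alpha_j - \alpha_i n - n\alpha_i \right) \nonumber\\
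&+ \tr r \left( \alpha^2 n + n\alpha^2 + \alpha_i n \alpha_i - 4\alpha_i \alpha_j \alpha_i \alpha_j \right).
\label{e2}
\end{align}

Next, $\Box f = -8fT_0 f$ implies that
\[
2\tr \left[ T_0 \dd{fTf} \right] = -\tfrac12 \tr (T_0\, \Box \dot f) \sim \tfrac12 \tr \left( (\Box T_0) f r \right).
\]
Differentiating $T_0 = \nu - m_i f m_i$ twice gives
\begin{equation}
\tfrac12 (\Box T_0) f = 2(n\alpha^2 + \alpha^2 n) - 4n^2 + 4\alpha_i (n - \alpha^2) \alpha_i.
\label{e3}
\end{equation}

Combining~\eqref{e1}, \eqref{e2} and~\eqref{e3}, we find that $\Theta \sim 2\tr (\eta_i U_i) + \tr (rU)$, where
\begin{align*}
U_i &= \alpha_j \alpha_i \alpha_j - \tfrac12 (\alpha_i n + n\alpha_i),\\
U &= 3(n\alpha^2 + \alpha^2 n) + 6\alpha_i n \alpha_i - 4n^2 - 4\alpha_i \alpha^2 \alpha_i - 4\alpha_i \alpha_j \alpha_i \alpha_j.
\end{align*}
On the other hand, \eqref{rules} gives
\begin{align*}
(\partial_i - 2\alpha_i)(\alpha_j \alpha_i \alpha_j) &= n\alpha^2 + \alpha^2 n + 4\alpha_i n \alpha_i - 4\alpha_i \alpha^2 \alpha_i - 4\alpha_i \alpha_j \alpha_i \alpha_j,\\
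(\partial_i - 2\alpha_i)(\alpha_i n + n\alpha_i) &= 8n^2 - 4(n\alpha^2 + \alpha^2 n) - 4\alpha_i n \alpha_i.
\end{align*}
Thus $U = (\partial_i - 2\alpha_i) U_i$. By the first equation of~\eqref{rules2}, $\Theta \sim \partial_i \tr (rU_i)$, and $rU_i = O(|x|^{-4})$.
\end{proof}

\section{The homogeneous instantons}
\label{sec:hom}

The datum $\Delta_0$ defines the basic instanton $E_0$, which is a half-spin bundle of $S^4$ with its Levi-Civita connection. It has $u = 0$ and $M = 2$.

\begin{proposition}
\label{prop:hom}
For $d \geq 1$,
\begin{equation}
\D(S^{d-1} E_0) = -\frac{d(d^2-1)}{3} \zeta'(-1) - \frac{d^5 - d}{144} + \frac{d}{6} \sum_{p=1}^{d} p(2p-d)(d-p) \log p.
\label{Dd}
\end{equation}
In particular, $\D(E_0) = -2\zeta'(-1) - \frac{5}{24}$ and $\D(S^2 E_0) = -8\zeta'(-1) - \frac53 + \log 2$.
\end{proposition}

\begin{proof}
Put $d = 2j+1$. By Frobenius reciprocity, the sections of $S^{d-1} E_0$ decompose into the representations of $\Spin_5$ with highest weights $(j+p-1, j)$, $p \geq 1$, each occurring once. The operator $\nabla^* \nabla$ is the difference of the Casimir operators of $\Spin_5$ and $\Spin_4$. Hence $L$ has eigenvalues $p(p+d)$, with multiplicities $w_p = \frac{d}{6} p(p+d)(2p+d)$.

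Let $Z$ be the zeta function of $L$, and put $Z_0(s) = \sum w_p\, p^{-s}$ and $Z_1(s) = \sum w_p\, (p+d)^{-s}$. With $y = p + d/2$,
\[
Z(s) - \tfrac12 \left( Z_0(2s) + Z_1(2s) \right) = \sum_p \frac{w_p}{(p(p+d))^s} \left[ 1 - \cosh \left( 2s \operatorname{artanh} \frac{d}{2y} \right) \right].
\]
The bracket is $-2s^2 \operatorname{artanh}^2 (d/2y) + O(s^4)$. On expanding in powers of $1/y$, only the pole of $\sum y^{-1-2s}$ contributes at first order in $s$. The coefficient of $1/y$ in $w_p \operatorname{artanh}^2 (d/2y)$ is $-d^5/144$, so $Z'(0) = Z_0'(0) + Z_1'(0) + d^5/144$. Moreover,
\[
Z_0(s) + Z_1(s) = \frac{d}{3} \left( 2\zeta(s-3) + d^2 \zeta(s-1) \right) + \frac{d}{6} \sum_{p=1}^d p(2p-d)(d-p)\, p^{-s}.
\]
We now take $\log\det L = -Z'(0)$ and subtract $d$ times its value for $d = 1$.
\end{proof}

\section{Exact formulae}
\label{sec:exact}

\begin{theorem}
\label{thm:squares}
Let $E$, $E_1$, $E_2$ be unitary instantons on $S^4$, of ranks $N$, $N_1$, $N_2$, and let $k$ be the charge of $E$. Then
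\begin{align}
\D(E_1 \otimes E_2) &= N_2 \D(E_1) + N_1 \D(E_2) + \En(E_1, E_2) + \mu(E_1, E_2), \label{jack}\\
\D(\Lambda^2 E) &= (N-8) \D(E) + \tfrac12 \En(E) + \mu_+(E) - 6\gamma k, \label{wedge}\\
\D(S^2 E) &= (N+8) \D(E) + \tfrac12 \En(E) + \mu_-(E) + 6\gamma k. \label{sym}
\end{align}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:red}, \ref{prop:direct} and~\ref{prop:exchange}, the difference of the two sides of~\eqref{jack} is constant along any family of data with $\nu_1$, $\nu_2$ fixed. The same holds for~\eqref{wedge}. These differences are also unchanged when a trivial summand is added to one of the bundles, and when $R$ is replaced by $g^\dagger R g$. We may therefore take $\nu = 1$ and follow the path~\eqref{path}, which reduces us to direct sums of copies of $E_0$.

Proposition~\ref{prop:hom} gives
\[
\D(S^2 E_0) - 4\D(E_0) = \log 2 - \tfrac56, \qquad \D(S^2 E_0) - 16\D(E_0) = 12\gamma - \log 2.
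\]
For $E_i = E_0^{\oplus k_i}$, we have $\En(E_1,E_2) = -\frac56 k_1 k_2$ and $\mu = k_1 k_2 \log 2$, so~\eqref{jack} follows from the first of these equations. For $E = E_0^{\oplus k}$, we have
\begin{align*}
\D(\Lambda^2 E) - (2k-8) \D(E) &= \tfrac12 k(k-1) \D(S^2 E_0) - k(2k-8) \D(E_0)\\
&= -\tfrac{5}{12} k^2 + \tfrac12 k(k+1) \log 2 - 6\gamma k,
\end{align*}
which is~\eqref{wedge}. Subtracting~\eqref{wedge} from~\eqref{jack}, with $E_1 = E_2$, gives~\eqref{sym}.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $E$ be an $\SU_2$ or $\SU_3$ instanton on $S^4$, of any charge $k$. Then
\begin{equation}
\D(E) = \frac{1}{12} \En(E) + \frac16 \mu_+(E) - \gamma k.
\label{main}
\end{equation}
For the complexified adjoint bundle, we have
\begin{align*}
\D(\ad E) &= \tfrac43 \En(E) + \tfrac53 \mu_+(E) + \mu_-(E) - 4\gamma k && \text{for } \SU_2,\\
\D(\ad E) &= \tfrac32 \En(E) + \mu_+(E) + \mu(E, E^*) - 6\gamma k && \text{for } \SU_3,
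\end{align*}
where $E^*$ is described by the matrix $R^T$.
\end{theorem}

\begin{proof}
If $N = 2$, then $\Lambda^2 E$ is trivial, and if $N = 3$, then $\Lambda^2 E \cong E^*$. In both cases $\D(\Lambda^2 E) = (N-2) \D(E)$, and~\eqref{wedge} becomes~\eqref{main}. The adjoint formulae follow from~\eqref{sym} and~\eqref{jack}, since $\ad E = S^2 E$ for $\SU_2$ and $\ad E \oplus \C = E \otimes E^*$ for $\SU_3$.
\end{proof}

\begin{remark}
For the Jackiw--Nohl--Rebbi solution~\cite{JNR} with poles $y_0, \dots, y_k$ and weights $\lambda_0, \dots, \lambda_k$, the matrix $R$ is the restriction of $\operatorname{diag} \left( |x - y_i|^2/\lambda_i^2 \right)$ to the vectors in $\C^{k+1}$ with coordinate sum zero. An element of $S^2 W$ is then a symmetric matrix with vanishing row sums, and its off-diagonal entries diagonalise the form defined by $M_+$. Taking as basis of $W$ the differences between the last $k$ coordinate vectors and the first, we find
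\[
\det M_+ = 2^k \prod_{i<j} \frac{|y_i - y_j|^2}{\lambda_i^2 \lambda_j^2}, \qquad \det R = \prod_i \frac{|x - y_i|^2}{\lambda_i^2} \cdot \sum_i \frac{\lambda_i^2}{|x - y_i|^2}.
\]
This may be compared with the results of~\cite{BC,CGOT} for the same family.
\end{remark}

\begin{remark}
The bundle $S^2 E_0$ is an $\SU_3$ instanton of charge $4$, and provides a check on~\eqref{main}. Here $W$ is the spin representation of $\Spin_5$, and $R/(1+|x|^2) = 1 + t\, \mathsf{c}(x)$, where $\mathsf{c}(x)$ is Clifford multiplication by the point of $S^4$ and $t$ is a constant. Then $u = 2\log(1 - t^2)$, and $M_+ = 2(1 - t^2)$ on a space of dimension ten, so $\mu_+ = 10 \log 2$. Equation~\eqref{main} gives $-8\zeta'(-1) - \frac53 + \log 2$, in agreement with Proposition~\ref{prop:hom}.
\end{remark}

\vskip.2cm
Now let $G$ be a compact, simple, simply connected group. For a representation $\rho$, and $H$ in the complexified Cartan subalgebra, put $\ch_p(\rho)(H) = \tr_\rho H^p/p!$. Then $\ch_2(\rho) = \iota_\rho Q$, where $Q$ is the invariant quadratic form that equals $1$ on the coroot of a long root, and $\iota_\rho$ is the Dynkin index. A $G$-instanton of charge $k$ has associated bundles $E_\rho$ of charge $\iota_\rho k$, whose charge densities are proportional. By~\eqref{Pu}, there is therefore a number $\En$, depending only on the instanton, such that $\En(E_\rho, E_{\rho'}) = \iota_\rho \iota_{\rho'} \En$.

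\begin{theorem}
\label{thm:groups}
For a representation $\rho$ of $G$ and a rational number $C$, the following are equivalent:
\begin{itemize}
\item[(i)] $\ch_4(\rho) = C Q^2$;
\item[(ii)] there is a finite rational linear combination $\mathfrak{m}$ of the invariants $\mu(E_{\rho'}, E_{\rho''})$ and $\mu_\pm(E_{\rho'})$, with representations and coefficients depending only on $G$ and $\rho$, such that every $G$-instanton on $S^4$ satisfies
\[
\D(E_\rho) = C \En - \iota_\rho \gamma k + \mathfrak{m}.
\]
\end{itemize}
In particular, such a formula holds for every representation of $\SU_2$, $\SU_3$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{theorem}

\begin{proof}
We extend $\D$, $\iota$ and $\ch_p$ linearly to the rational representation ring of $G$. Let $I$ be its augmentation ideal, and let $\Psi^2 = S^2 - \Lambda^2$ be the Adams operation. Modulo rational combinations of the $\mu$ and $\mu_\pm$, Theorem~\ref{thm:squares} states that
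\begin{equation}
\D(vv') \equiv \iota_v \iota_{v'} \En, \qquad \D(\Psi^2 v - 16v) \equiv 12\gamma\, \iota_v k, \qquad v, v' \in I.
\label{ring}
\end{equation}

Assume~(i). Let $\mathcal{I}$ be the ideal of rational Weyl-invariant power series with no constant term. The Chern character induces a map $I/I^2 \to \mathcal{I}/\mathcal{I}^2$. Any polynomial can be matched, to any given order, by a rational combination of exponentials of weights, so averaging over the Weyl group shows that this map is onto. Both spaces have dimension equal to the rank of $G$, and the map is therefore an isomorphism. Under it, $\Psi^2$ acts on the part of degree $p$ as multiplication by $2^p$.

By~(i), the class of $\rho - \dim\rho$ has no component in degree four. Hence
\[
\rho - \dim\rho = (\Psi^2 - 16) v + \sum_l v_l v_l'
\]
for some $v, v_l, v_l' \in I$. Applying $\ch_2$ and $\ch_4$ gives $\iota_\rho = -12\iota_v$ and $C = \sum_l \iota_{v_l} \iota_{v_l'}$. Then~\eqref{ring} yields~(ii). For the groups listed, every invariant quartic is a multiple of $Q^2$, so~(i) always holds for some $C$.

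Conversely, assume~(ii). Let $\mathcal{L} \subset \R$ be the rational span of the logarithms of the primes. As $e^a$ is irrational for rational $a \neq 0$, we have $\mathcal{L} \cap \Q = 0$. At $H = \operatorname{diag}(1,-1)$, the $d$-dimensional irreducible representation of $\SU_2$ has
\[
\ch_2 = \frac{d(d^2-1)}{6}, \qquad \ch_4 = \frac{d(d^2-1)(3d^2-7)}{360}.
\]
Equation~\eqref{Dd} therefore shows that, for all bundles associated with $E_0$,
\begin{equation}
\D \equiv -\tfrac56 \ch_4 - \gamma \ch_2 \pmod{\mathcal{L}}.
\label{modL}
\end{equation}
These bundles have constant $u$. We also have $\ch_2(\Lambda^2) = (N-2)\ch_2$ and $\ch_4(\Lambda^2) = (N-8)\ch_4 + \frac12 \ch_2^2$, with similar formulae for products. Substituting~\eqref{modL} into Theorem~\ref{thm:squares}, we deduce that all of their invariants $\mu$ and $\mu_\pm$ lie in $\mathcal{L}$.

Now let $\phi \colon \SU_2 \to G$ be a homomorphism, and let $H_\phi$ be the image of $\operatorname{diag}(1,-1)$. The $G$-instanton induced from $E_0$ has $k = Q(H_\phi)$ and $\En = -\frac56 k^2$. Comparing~(ii) with~\eqref{modL}, we see that the rational number $(\ch_4(\rho) - CQ^2)(H_\phi)$ lies in $\mathcal{L}$, and so vanishes.

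It remains to show that an invariant quartic that vanishes at every $H_\phi$ is zero. This is clear when $Q^2$ spans the invariant quartics. Otherwise, $G$ is $\SU_N$ with $N \geq 4$, $\mathrm{Sp}_N$ with $N \geq 2$, or $\Spin_N$ with $N \geq 7$. The invariant quartics are then spanned by $(\tr H^2)^2$ and $\tr H^4$ in the defining representation, together with the Pfaffian for $\Spin_8$. For $\SU_N$ and $\mathrm{Sp}_N$, we use the $H_\phi$ with non-zero eigenvalues $(1,-1)$ and $(1,1,-1,-1)$. For $\Spin_N$, we use those with non-zero eigenvalues $(2,-2)$ and $(1,1,-1,-1)$. In each case, these force the first two coefficients to vanish. Finally, for $\Spin_8$, an $H_\phi$ with all eigenvalues $\pm 1$ has non-zero Pfaffian.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} shows that, for $\SU_2$ and $\SU_3$, the matrix-valued integrals in the multi-instanton determinant can be replaced by a finite determinant and integrals of the single function $u$. In certain combinations, the self-energy cancels as well:
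\begin{align*}
\D(\ad E) - 16\D(E) &= \mu_-(E) - \mu_+(E) + 12\gamma k && \text{for } \SU_2,\\
\D(\ad E) - 18\D(E) &= \mu(E, E^*) - 2\mu_+(E) + 12\gamma k && \text{for } \SU_3.
\end{align*}
The corresponding ratios of determinants are thus rational functions of the ADHM data, multiplied by $e^{2\langle u \rangle}$. A factor of $16$ between the adjoint and fundamental determinants is familiar for the periodic instanton~\cite{GPY,KAS}. It would be natural to extend Theorem~\ref{thm:squares} to general calorons, where $M$ would become a differential operator on the circle.

Our proofs make no use of twistor space, but it does suggest a reason for the result. Heuristically, $\D(E)$ is the analytic torsion of a twist of the Ward bundle on $\C P^3$, and its dependence on the moduli is controlled by $\ch_4$. The Adams operation multiplies $\ch_4$ by $16$, which accounts for the coefficients $N \pm 8$. From this point of view, $\En$ plays the part of the action of the fourth-order scalar field introduced in~\cite{C}. One may therefore expect similar identities on other compact self-dual four-manifolds, although we have not proved this.

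\appendix
\section{Variation of the zeta-regularised determinant}

The point-splitting formula~\eqref{var} is standard in the physics literature~\cite{BC,CGOT}. Since we rely on the absence of local correction terms, we include a proof. In this Appendix, $G$ and $G_0$ are the Green's functions on $S^4$ of $L$ and of the scalar operator $L_\C$.

\begin{proposition}
\label{prop:app}
Consider a smooth family of unitary Yang--Mills connections on $S^4$, with $\dot\bA$ trace-free. Then $G - G_0 \tau$ is $C^1$ near the diagonal, and
\[
\dd{\log\det L} = \int_{S^4} \tr \left[ \dot L_x (G - G_0 \tau) \right]_{x=y}.
\]
\end{proposition}

\begin{proof}
Let $H_t$ and $h_t$ be the heat kernels of $L$ and $L_\C$, and let $d$ be the distance from $x$ to $y$. Near the diagonal, $H_t - h_t \tau$ has an asymptotic expansion
\[
(4\pi t)^{-2} e^{-d^2/4t} \left( t b_1 + t^2 b_2 + \cdots \right),
\]
which may be differentiated~\cite[Chapter~2]{BGV}. The transport equation expresses $b_1$ as a weighted average of $\nabla^* \nabla \tau$ along the geodesic from $y$ to $x$. In radial gauge about $y$, we have $\nabla^* \nabla \tau = -\operatorname{div} \bA - \bA \cdot \bA$. This vanishes at $y$, and its linear term is a multiple of the covariant divergence of $\bF$ at $y$, which is zero. Hence $b_1 = O(d^2)$.

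It follows that $H_t - h_t \tau$ is $O(t^{-1/2})$ in $C^1$ as $t \to 0$. It decays exponentially as $t \to \infty$, so its integral over $t$ converges in $C^1$ to $G - G_0 \tau$.

The operator $\dot L$ is of first order with trace-free coefficients, and $\nabla\tau = 0$ on the diagonal. The kernel $h_t \tau$ therefore makes no contribution to $\operatorname{Tr} (\dot L e^{-tL})$, which is consequently integrable over $(0, \infty)$. The zeta function $Z$ of $L$ satisfies
\[
\dot Z(s) = -\frac{1}{\Gamma(s)} \int_0^\infty t^s \operatorname{Tr} (\dot L e^{-tL})\, dt.
\]
Differentiating at $s = 0$ gives $\dd{\log\det L} = \int_0^\infty \operatorname{Tr} (\dot L e^{-tL})\, dt$, which is the stated formula.
\end{proof}

\end{document}
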